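# A 6k kernel for nonseparating independent set in planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Planar Nonseparating Independent Set has a kernel with fewer than $6k$ vertices, improving the $9k$ kernel of Kowalik and Mucha. Consequently, Planar Connected Vertex Cover has no kernel with $(6/5-\varepsilon)k$ vertices unless P = NP. The previous constant in this lower bound was $9/8$.

## 1. Introduction

A *nonseparating independent set* of a graph $G$, called a *solution* below, is an independent set $I$ such that $G-I$ is connected. Its complement is a connected vertex cover. For connected $G$, let $\nu(G)$ be the maximum size of a solution. The problem Planar NSIS asks whether a planar graph has a solution of size at least $k$. As in [1, 6], a kernelization may not increase the parameter.

**Previous results.** To my knowledge, the smallest known kernel for Planar NSIS is the $9k$-vertex kernel of Kowalik and Mucha [6]. They eliminate separators consisting of vertices of degree 2, and prove $\nu\ge n/9$ for the remaining planar graphs. It follows that Planar Connected Vertex Cover has no $(9/8-\varepsilon)k$-vertex kernel unless P = NP. That problem has an $\frac{11}{3}k$-vertex kernel [7].

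**New results.**

**Theorem 1.** There is a polynomial-time algorithm that, given an instance $(G,k)$ of Planar NSIS, either decides it or returns an equivalent planar instance $(G',k')$ with $k'\le k$ and $|V(G')|\le 6k'-8$.

**Corollary 2.** Unless P = NP, Planar Connected Vertex Cover has no kernel with at most $(6/5-\varepsilon)k$ vertices, for any $\varepsilon>0$.

**Theorem 3.** Let $G$ be a connected planar graph on $n$ vertices with minimum degree at least 3. Suppose that no triangle contains two vertices of degree 3, and no $K_4$ contains a vertex of degree 3. Then $\nu(G)\ge (n+2)/6$.

Theorem 3 covers all connected planar graphs of minimum degree at least 4, and all triangle-free ones of minimum degree at least 3.

A sharper analysis of the rule in [6] could not give Theorem 1. Take a tree with $\ell$ leaves whose internal vertices have degree 3. Replace each internal vertex by a triangle, and each leaf by a $K_4$ with one subdivided edge, to obtain a cubic planar graph. The rule of [6] does not apply to it, yet $n=8\ell-6$ and $\nu=\ell$.

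**Method and credit.** Section 2 proves a lower bound for graphs whose vertices carry marks recording deleted edges. It builds on the amortized growth of a connected set, due to Kleitman and West [5], and on the use of outerplanarity in [6]. Section 3 gives five reduction rules. Rule 1 extends a degree-2 rule of Wang et al. [10], and Rule 2 adapts vertex folding [2]. Rule 5 uses the cographic matroid, which Ueno, Kajitani and Gotoh [9] applied to this problem in subcubic graphs. Section 4 applies the lower bound to reduced graphs.

**Conventions.** Graphs are finite and simple, and contraction merges parallel edges. Connected graphs are nonempty. A *$d$-vertex* is a vertex of degree $d$, and $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$. In a connected graph, every subset of a solution is a solution.

## 2. A lower bound for marked graphs

A *marked graph* is a connected planar graph $H=(V,E)$ in which each vertex $v$ carries $m(v)\ge 0$ marks. A vertex is *marked* if $m(v)>0$. Solutions of a marked graph must avoid the marked vertices. We write $\nu(H)$ for the maximum size of a solution, and $\nu_r(H)$ for the maximum size of one that also avoids the vertex $r$. Put
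$$D(v)=d(v)+m(v),\qquad \omega(v)=1-2m(v),\qquad \omega(X)=\sum_{v\in X}\omega(v).$$
We call $\omega$ the *weight*. A vertex is *light* if $D(v)=3$. It is *strong* if it is marked and $D(v)\ge4$.

A set $X\subseteq V$ is *tame* if the following hold.

- **(T0)** $D(v)\ge3$ for all $v\in X$.
- **(T1)** $H[X]$ has no triangle of three light vertices.
- **(T2)** $H[X]$ has no two triangles $wyz$, $wpq$ on five distinct vertices, none of them strong, with $y,z$ light and $D(w)=4$.
- **(T3)** No unmarked light vertex of $X$ has three unmarked, pairwise adjacent neighbours.

If $H[X]$ is connected, let $H\langle X\rangle$ be $H[X]$ with one additional mark on $v$ for each edge from $v$ to $V\setminus X$. This preserves $D$. If $Y$ is tame in $H$, then $Y\cap X$ is tame in $H\langle X\rangle$.

**Proposition A.** If $r\in V$ and $V\setminus N[r]$ is tame, then
$$6\nu_r(H)\ \ge\ \Phi(H,r):=\omega(V\setminus\{r\})+d(r).$$

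**Proposition B.** If $V$ is tame and some vertex is marked, then $6\nu(H)\ge\omega(V)+4$.

We prove both by induction on $|V|$. The proof of A uses both statements for smaller graphs. The proof of B may also use A for graphs of the same order.

### Proof of Proposition A

Call $r$ the *root*, and put $L=N(r)$ and $U=V\setminus N[r]$. We may assume $L\ne\emptyset$. A vertex $v$ contributes $2-2m(v)$ to $\Phi$ if it lies in $L$, and $1-2m(v)$ if it lies in $U$. Let $j(v)$ be the number of neighbours of $v$ in $U$.

We use two operations on a vertex $v\in L$. The *gain* of an operation is the change in $\Phi$ plus six times the number of vertices it adds to the solution.

- *Absorb $v$:* contract $rv$ into $r$. Solutions of the new graph avoiding $r$ are solutions of $H$. The gain is $j(v)-2+2m(v)$.
- *Take $v$*, where $v$ is unmarked and not a cut vertex: pass to $H\langle V\setminus\{v\}\rangle$. Every solution of the new graph extends by $v$. The gain is $6-2d(v)$.

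By induction, a nonempty sequence of operations with nonnegative total gain finishes the proof.

Tameness is inherited by every smaller rooted graph used below. Indeed, its non-neighbours of the root form a set $U'\subseteq U$ with the same induced subgraph and the same values of $D$ as before. No marks are removed from surviving vertices, and each unmarked vertex of $U'$ keeps its neighbours and the adjacencies among them.

**Step 1.** By absorption, we may assume that every $v\in L$ is unmarked and has $j(v)\le1$.

**Step 2.** Let $Q$ be a component of $H[U]$. Exactly $|N(Q)|$ edges leave $Q$. Proposition B gives a solution $I_Q$ of $H\langle Q\rangle$ with
$$6|I_Q|\ge\omega(Q)-2|N(Q)|+4 .$$

If $N(Q)=\{a\}$, delete $Q$ and absorb $a$. This lowers $\Phi$ by $\omega(Q)+2$, and solutions extend by $I_Q$, so we are done.

If $N(Q)=\{a,b\}$, delete $Q$ and add the edge $ab$ if it is absent. The result is a minor of $H$, and $\Phi$ falls by $\omega(Q)$. A solution avoiding $r$ leaves at least one of $a,b$. It does not need $ab$ for connectivity, since both are adjacent to $r$. So it extends by $I_Q$, and we are again done.

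We may therefore assume $|N(Q)|\ge3$ for every $Q$. Then no vertex of $L$ is a cut vertex. Taking a vertex of degree at most 3 has nonnegative gain, so we may assume $d(v)\ge4$ for all $v\in L$.

**Step 3.** Contract each component $Q$ to a vertex, and replace that vertex by a cycle through $N(Q)$ in the cyclic order of a plane embedding. This gives a planar graph on $L\cup\{r\}$ in which $r$ is adjacent to every other vertex. Its subgraph on $L$ is outerplanar, so it has a vertex $v$ with at most two neighbours.

Since $d_H(v)\ge4$ and $j(v)\le1$, we have $N_H(v)=\{r,a,b,x\}$ with $a,b\in L$ and $x$ in some component $Q$. The two neighbours of $v$ on the cycle through $N(Q)$ must be $a$ and $b$. Let $x_a,x_b$ be their unique neighbours in $Q$.

*Case 1: $x_a\neq x_b$.* Take $v$, then absorb $a$ and $b$, which now carry one mark each. The total gain is $-2+1+1=0$.

*Case 2: $x_a=x_b=x$.* Take $v$, then absorb $a$, $b$ and $x$. The total gain is $-1+j(x)+2m(x)$, with $j$ and $m$ evaluated in $H$. So we may assume that $Q=\{x\}$ and that $x$ is unmarked.

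Then $ab\notin E$. If $d(x)=3$, this follows from (T3). If $d(x)\ge4$ and $ab\in E$, contracting a fourth neighbour of $x$ into $r$ would give a $K_5$ on $r,a,v,b,x$.

Delete $x$ and contract the path $avb$ to an unmarked vertex $c$. This lowers $\Phi$ by 5. Given a solution of the new graph avoiding $r$, replace $c$ by $a,b$ if it contains $c$, and add $v$ otherwise. The result is a solution of $H$, because the remaining vertices of $L$ are adjacent to $r$, and $x$ keeps the neighbour $v$ or $a$. It has one more vertex, so we are done.

*Case 3: $x_a=x_b=y\ne x$.* Let $P$ be the component of $Q-y$ containing $x$. Then $N(P)=\{v,y\}$. Otherwise $P$ has a neighbour in $L\setminus\{a,v,b\}$, which gives a $K_{3,3}$ minor with sides $\{a,b,P\}$ and $\{r,v,y\}$.

Apply Proposition A, with root $y$, to two smaller graphs. The first is $H\langle P\cup\{y\}\rangle$, in which $x$ has an additional mark. The second is $H[P\cup\{y\}]$ with its original marks and with the edge $xy$ added if absent. It is planar because $xy$ can follow the path $xvay$. We obtain respective solutions $I_1,I_2\subseteq P$ with
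$$6|I_1|\ge\omega(P)-1,\qquad 6|I_2|\ge\omega(P)+1 .$$

Suppose $6|I_1|\ge\omega(P)+1$. Delete $P\cup\{v\}$ and contract $a,b,y$ into $r$. This lowers $\Phi$ by at most $\omega(P)+7$, and solutions extend by $I_1\cup\{v\}$, so we are done.

Otherwise $|I_2|>|I_1|$, and so $6|I_2|\ge 6|I_1|+6\ge\omega(P)+5$. Delete $P$ and contract $v,a,y$ into $r$. This lowers $\Phi$ by at most $\omega(P)+5$. Solutions extend by $I_2$, since the path $xvay$ replaces the added edge. This completes the proof. ∎

If $V$ is tame and $H[R]$ is connected, we can contract $R$ to a root and apply Proposition A. This gives
$$6\nu(H)\ge\omega(V)-\omega(R)+|N(R)|. \tag{1}$$

### Proof of Proposition B

Put $W=\omega(V)$ and suppose, for a contradiction, that $6\nu(H)\le W+3$.

**Step 1: degrees and bridges.** By (1) with $R=\{v\}$, every vertex satisfies $d(v)+2m(v)\le4$. By (T0), each marked vertex therefore has degree 2 and one mark, and each unmarked vertex has degree 3 or 4. In particular, no vertex is strong.

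If a bridge has sides $X$ and $Y$, induction on $H\langle X\rangle$ and $H\langle Y\rangle$ gives $6\nu(H)\ge W-4+8$. So $H$ is bridgeless, and no 3-vertex is a cut vertex.

**Step 2: every marked vertex $s$ lies in a triangle $sab$ with $d(a),d(b)\in\{2,4\}$.** Let $a,b$ be the neighbours of $s$.

If $d(a)=3$, then $H\langle V\setminus\{s,a\}\rangle$ is connected and has weight $W-6$. Its solutions extend by $a$, since $s$ stays attached to the now marked vertex $b$. Induction gives $6\nu(H)\ge6+(W-6)+4$, a contradiction. The same applies to $b$.

If $ab\notin E$, then $R=\{s,a\}$ has $|N(R)|=d(a)$ and $\omega(R)=d(a)-4$. Then (1) gives a contradiction.

**Step 3: if $s$ is marked, $sab$ is a triangle and $a$ is a 4-vertex with $N(a)=\{s,b,p,q\}$, then $apq$ is a triangle containing a marked vertex.**

Suppose first that $pq\notin E$, or that neither $p$ nor $q$ is light. For a connected set $X$ containing $a,p,q$ but not $s,b$, let $H_X$ be $H\langle X\rangle$ with one of the two marks on $a$ removed. In $H_X$, the vertex $a$ is marked and light, and it lies in no triangle with another light vertex. Hence $X$ is tame in $H_X$. There are two cases.

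- *$a$ is a cut vertex.* As $H$ is bridgeless, $H-a$ has two components. One of them, $Y$, contains $s,b$, and the other contains $p,q$. Put $X=V\setminus Y$. Induction gives $6\nu(H_X)\ge\omega(X)+2$. Proposition A gives $6\nu_a(H\langle Y\cup\{a\}\rangle)\ge\omega(Y)+2$. The union of the two solutions shows $6\nu(H)\ge W+4$.

- *$a$ is not a cut vertex.* A path from $p$ to $b$ in $H-a$ avoids $s$. So $d(b)=4$, and three neighbours of $b$ lie in one component of $H-b$. As $H$ is bridgeless, $H-b$ is connected. Put $X=V\setminus\{s,b\}$. Then $H_X$ has weight $W-6$, and its solutions extend by $b$. Induction gives $6\nu(H)\ge W+4$.

Both cases are contradictory. So $apq$ is a triangle and, say, $p$ is light. By (T2), $d(q)=4$.

Suppose $p$ is unmarked, so $d(p)=3$. The graph $H\langle V\setminus\{p\}\rangle$ has weight $W-7$. In it, $R=\{s,a,q\}$ has weight $-3$, and $q$ has two neighbours outside $R$. Applying (1) and adding $p$ gives $6\nu(H)\ge 6+(W-7)+3+2=W+4$. Hence $p$ is marked.

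**Step 4: conclusion.** By (T1), each triangle $sab$ from Step 2 contains a 4-vertex. By Step 3 and (T2), it contains two. By Step 3, every 4-vertex of such a triangle lies in two such triangles, which cover its four edges.

Since $H$ is connected and has a marked vertex, it is therefore a cycle of 4-vertices together with, for each edge of the cycle, one marked vertex adjacent to both ends. Thus $W=0$. Any single vertex of the cycle is a solution, so $6\nu(H)\ge6$, a contradiction. ∎

Taking $R$ to be a single vertex in (1) gives the form we need.

**Corollary 4.** If $V$ is tame, then $6\nu(H)\ge\omega(V)+2$.

Theorem 3 follows by applying Corollary 4 with no marks.

## 3. The reduction rules

In this section $G$ is an unmarked connected planar graph with at least four vertices. A rule is used only when no earlier rule applies. Each rule preserves planarity and connectivity and decreases the number of vertices. Only Rule 4 changes $k$.

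**Lemma 5.**

(a) If some maximum solution avoids both ends of an edge $uv$, then $\nu(G/uv)=\nu(G)$.

(b) If $u\ne v$, $N[u]\subseteq N[v]$, and a solution contains $v$, then replacing $v$ by $u$ gives a solution.

(c) Let $wyz$ be a triangle with $d(y)=d(z)=3\le d(w)$. If a solution contains $w$, then replacing $w$ by a suitable one of $y,z$ gives a solution.

*Proof.* (a) The inequality $\ge$ is clear. Conversely, a solution of $G/uv$ avoiding the new vertex is a solution of $G$. If it contains the new vertex, name the ends so that $v$ has a neighbour other than $u$, and replace the new vertex by $u$.

(b) The new set is independent, and $v$ can replace $u$ on any path in the complement.

(c) Let $I$ be the solution, and let $u\notin\{y,z\}$ be a neighbour of $w$. Take a shortest path in $G-I$ from $u$ to $\{y,z\}$, ending, say, with the edge $y'y$. The neighbours $y',w,z$ of $y$ lie outside $I'=(I\setminus\{w\})\cup\{y\}$. They are connected in $G-I'$ by this path and the edges $uw,wz$. Since $I\setminus\{w\}$ is a solution, so is $I'$. ∎

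### Local rules

**Rule 1.** If $d(z)\ge2$ and $N(z)$ is a clique, contract an edge within $N(z)$.

By Lemma 5(b), some maximum solution avoids $N(z)$. So Lemma 5(a) shows that $\nu$ is unchanged.

**Rule 2.** If $z$ is a 3-vertex with $N(z)=\{a,w,b\}$, where $wa,wb\in E$ and $ab\notin E$, contract the path $azb$ to a vertex $c$ and attach a new leaf $z^*$ to $w$.

By Lemma 5(b), both graphs have maximum solutions avoiding $w$. In the new graph, such a solution contains $z^*$. Exchanging $\{a,b\}$ with $\{c,z^*\}$ converts solutions in either direction. An old solution not containing both $a$ and $b$ has at most one of $a,z,b$; remove that vertex, if any, and add $z^*$. In a new solution not containing $c$, replace $z^*$ by $z$; then $a$ and $b$ stay connected through $w$. So $\nu$ is unchanged.

When Rules 1 and 2 do not apply, we have:

> **(△)** No 2-vertex lies in a triangle, and no 3-vertex lies in two triangles.

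A *triangle token* is a triangle $wyz$ with $d(y)=d(z)=3$ such that either $d(w)=3$, or $d(w)=4$ and the other two neighbours of $w$ are adjacent. We call $w$ an *apex*. If $d(w)=3$, the token is *cubic*, and any of its vertices can serve as the apex. By (△), a cubic token $x_1x_2x_3$ has three distinct outside neighbours $x_1',x_2',x_3'$, where $x_i'$ is adjacent to $x_i$.

**Rule 3.** If adjacent vertices $w,w'$ can serve as apexes of two vertex-disjoint triangle tokens, contract $ww'$.

A solution contains at most one of $w,w'$. So Lemma 5(c) and (a) show that $\nu$ is unchanged.

**Rule 4.** If the three outside neighbours of a cubic token $T$ are pairwise adjacent, delete $T$ and decrease $k$ by 1.

A solution $I$ of $G$ has at most one vertex in $T$. Also, $I\setminus T$ is a solution of $G-T$, because paths through $T$ can be shortcut. Conversely, a solution of $G-T$ avoids two of the outside neighbours, say $x_1',x_2'$, and so extends by $x_1$. Thus $\nu(G)=\nu(G-T)+1$.

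### The matroid rule

A *token* is a triangle token or a 2-vertex. Fix an apex in each cubic token. The *candidates* of a triangle token are its two non-apex vertices. A 2-vertex is its own only candidate. By (△), each candidate lies in exactly one token.

Give each candidate $y$ a *key edge* $e(y)$. In a triangle token, this is the edge at $y$ outside the triangle. For a 2-vertex, fix either of its edges. By (△), no key edge lies in a triangle.

A *choice* for a family $S$ of tokens is a set consisting of one candidate from each token. The family is *free* if some choice is a solution.

**Lemma 6.** Let $J$ be a choice for $S$, and let $I$ be an independent set disjoint from the tokens of $S$. Then $I\cup J$ is a solution if and only if the edges $e(y)$, $y\in J$, are distinct, none has an end in $I$, and $F=G-I-e(J)$ is connected.

*Proof.* Suppose $I\cup J$ is a solution. Independence gives the first two conditions. In $F$, each $y\in J$ keeps an edge to the connected graph $G-I-J$, so $F$ is connected.

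Conversely, assume the three conditions. In $F$, each $y\in J$ keeps all its edges except $e(y)$. For a triangle candidate, this holds because its triangle avoids $I$ and contains no key edge. For a 2-vertex, it holds because $F$ is connected and contains both ends of $e(y)$. So $y$ has no neighbour in $I$, and its neighbours in $F$ form a clique.

Suppose $y,y'\in J$ are adjacent. Since $e(y)\neq e(y')$, the previous paragraph shows that $yy'$ is neither of these edges. As $y,y'$ are candidates of different tokens, both must be 2-vertices. They then form a component of $F$ missing the other end of $e(y)$, a contradiction.

So $I\cup J$ is independent. Deleting $J$ from $F$ preserves connectivity, since each deleted vertex has a clique as its neighbourhood. ∎

In the *cographic matroid* of $G$, an edge set $A$ is independent when $G-A$ is connected. Let $\rho$ be its rank function, and let $E_\tau$ be the set of key edges of the candidates of a token $\tau$. By Lemma 6, $S$ is free exactly when $(E_\tau)_{\tau\in S}$ has an independent system of distinct representatives. By Rado's theorem [8], this holds exactly when
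$$\rho\Big(\bigcup_{\tau\in S'}E_\tau\Big)\ge|S'|\quad\text{for all }S'\subseteq S. \tag{2}$$
Matroid intersection [3] tests this, and finds the representatives, in polynomial time.

**Rule 5.** If the family of all tokens is not free, find an inclusion-minimal non-free subfamily $S$. Pick $\tau\in S$ and a choice $J$ for $S\setminus\{\tau\}$ that is a solution.

- If $\tau$ is a triangle, contract the edge between its candidates.
- If $\tau$ is a 2-vertex $v$, contract an edge $va$ with $a\notin J$ and $d(a)\ge2$.

Such a vertex $a$ exists. Otherwise $G-J$ consists of $v$ and leaves of $G$ adjacent to $v$. Every vertex of $J$ has at least two neighbours in $G-J$, so this forces $J=\emptyset$ and $|V(G)|=3$.

**Lemma 7.** Rule 5 preserves $\nu$.

*Proof.* Put $B=e(J)$ and $Y=\bigcup_{\sigma\in S}E_\sigma$. By (2) and the minimality of $S$, we have $\rho(Y)\le|S|-1=|B|$. Since $G-B$ is connected, every edge of $Y\setminus B$ is a bridge of $G-B$.

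We first show that some maximum solution contains $J$. By repeated use of Lemma 5(c), some maximum solution contains no apex. Write it as $I\cup J^*$, where $J^*$ is its intersection with the tokens of $S$ and $I$ is the rest. Put $p=|J^*|$.

Let $B_0$ and $Y_0$ consist of the edges of $B$ and $Y$, respectively, with no end in $I$. By Lemma 6, the $p$ edges of $e(J^*)\subseteq Y_0$ can be deleted from $G-I$ without disconnecting it. Every edge of $Y_0\setminus B_0$ is a bridge of $G-I-B$. Counting components, we get
$$\operatorname{comp}(G-I-B)+|Y_0|-|B_0|=\operatorname{comp}(G-I-Y)\le1+|Y_0|-p .$$
So $G-I-B$ has at most $1+|B_0|-p$ components.

Remove from $I$ all vertices incident with $B$. There are at most $|B|-|B_0|$ of them. Each has a neighbour outside $I$ in $G-B$, so the number of components does not increase. Then, while several components remain, remove from the current set a vertex adjacent to two of them. Such a vertex exists because $G-B$ is connected and $I$ is independent.

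The resulting set $I'$ has $|I'|\ge|I|-(|B|-p)$. By Lemma 6, $K=I'\cup J$ is a solution. Since $|K|\ge|I|+p$, it is maximum.

As $S$ is not free, $K$ contains no candidate of $\tau$. Suppose $\tau$ is a 2-vertex $v$ and $a\in K$. Then $G-J-a$ is connected and contains both $v$ and another neighbour of $a$. So $v$ is a leaf of this graph. It follows that $J\cup\{v\}$ is a solution, contradicting that $S$ is not free.

Thus $K$ avoids both ends of the contracted edge, and Lemma 5(a) applies. ∎

## 4. Reduced graphs have large solutions

**Theorem 8.** If $G$ is a connected planar graph on $n\ge4$ vertices to which none of Rules 1–5 applies, then $6\nu(G)\ge n+2$.

*Proof.* Let $\mathcal T$ be a maximal family of vertex-disjoint triangle tokens, and put $t=|\mathcal T|$.

**Choosing a partial solution.** Since Rule 5 does not apply, there is a solution $J$ consisting of all 2-vertices and one 3-vertex from each member of $\mathcal T$. The neighbour of a leaf is not in $J$, since otherwise $G-J$ would be disconnected. So we may add all leaves to $J$.

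We also arrange the following property.

> **(⋆)** If $x_1x_2x_3\in\mathcal T$ is cubic and $x_1\in J$, then $x_2'x_3'$ is not an edge of $G-J$.

Suppose (⋆) fails at some token. Since Rule 4 does not apply, we may assume by symmetry that $x_1'x_3'\notin E(G)$. Replace $x_1$ by $x_2$ in $J$. The result is a solution, because the neighbours of $x_2$ lie on the surviving path $x_1x_3x_3'x_2'$. Now (⋆) holds at this token. By Rule 3, no edge joins two cubic tokens, so (⋆) is unaffected at the others.

**Building a marked graph.** Write each $T\in\mathcal T$ as $wyz$, where $y\in J$, $d(z)=3$, and $w$ can serve as the apex. Obtain $H$ from $G-J$ by contracting each of these disjoint edges $zw$ to a vertex $u_T$.

No parallel edges arise. By (△), $zw$ lies in no triangle of $G-J$. A 4-cycle through two contracted edges $zw$ and $z'w'$ would contain either $ww'$, or both $zw'$ and $z'w$. Rule 3 excludes the first possibility. In the second, (△) shows that $zw'$ and $z'w$ lie in no triangle of $G$. Every edge at an apex of degree 4 lies in a triangle, so both tokens are cubic, and Rule 3 again applies.

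Give each uncontracted vertex one mark for each of its edges to $J$. Give $u_T$ one mark fewer than the number of edges between $\{z,w\}$ and $J$. Since $y$ is adjacent to both $z$ and $w$, the vertex $u_T$ is marked. We have $D(v)=d_G(v)$ for uncontracted $v$, and $D(u_T)=d_G(w)$. Every solution of the marked graph $H$ extends by $J$ to a solution of $G$.

**$V(H)$ is tame.** Condition (T0) holds because $J$ contains all vertices of degree at most 2. Condition (T3) holds because unmarked vertices are uncontracted and Rule 1 does not apply.

Consider a triangle of $H$ with no strong vertex. Any contracted vertex in it comes from a cubic token. By Rule 3 there is at most one such vertex, and by (⋆) there is none. So a violation of (T1) or (T2) would use only uncontracted vertices. It would give a triangle token of $G$ disjoint from all members of $\mathcal T$, contradicting maximality.

**Counting.** The graph $H$ has $n-|J|-t$ vertices. The set $J$ has $t$ vertices of degree 3, and its other vertices have degree at most 2. So the total number of marks is $\sum_{v\in J}d_G(v)-t\le2|J|$. Hence
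$$\omega(V(H))\ge n-5|J|-t\ge n-6|J| .$$
By Corollary 4,
$$6\nu(G)\ge6|J|+6\nu(H)\ge n+2. \qquad∎$$

**Proof of Theorem 1.** Edgeless inputs are trivial. If two components contain edges, the answer is no. Otherwise every solution contains all isolated vertices, so we delete them and decrease $k$ by their number. The graph is now connected.

Apply Rules 1–5 for as long as one applies and at least four vertices remain. Each application takes polynomial time and decreases the number of vertices. Let $(G',k')$ be the result, and put $n'=|V(G')|$.

If $n'\le3$, decide the instance directly. If $n'\ge6k'-7$, Theorem 8 gives $6\nu(G')\ge6k'-5$, so $\nu(G')\ge k'$ and the answer is yes. Otherwise $n'\le6k'-8$, and we return $(G',k')$. ∎

Running the linear-time kernelization of [6] first makes the total time $O(n)+k^{O(1)}$.

**Proof of Corollary 2.** Chen, Fernau, Kanj and Xia [1] proved the following. If an NP-hard problem has a kernel of size $\alpha k$, and its parametric dual has a kernel of size $\beta k$, then $(\alpha-1)(\beta-1)\ge1$ unless P = NP. Planar Connected Vertex Cover is NP-hard [4], and its dual is Planar NSIS. Theorem 1 gives $\beta=6$, so $\alpha\ge6/5$. ∎

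I do not claim that the constant 6 is optimal. The same duality, applied to the kernel of [7], only excludes constants below $11/8$.
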